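\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{euscript}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact to remember}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Fid}{\mathrm{Fid}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\EuScript C}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{The Exact Asymptotic Bayes Risk\\ in Quantum State Estimation:\\
sharpness and scope of the integrated Holevo bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gill showed, for smooth finite-dimensional quantum models and smooth priors vanishing at the boundary, that $N$ times the Bayes risk of estimation from $N$ copies is asymptotically at least the prior mean of the Holevo bound. He expected this to be sharp. We prove the lower bound for every prior density, for states of any rank on any separable Hilbert space. For identifiable nonsingular models we show that a finite bound is attained if and only if some estimator has uniformly integrable normalized squared error. This condition can fail, but it is automatic for fidelity loss in finite dimension. Every procedure attaining the bound is also pointwise optimal: its normalized risk function converges in $L^1$ to the Holevo bound. Finally, for regular models we characterize the compactly supported priors for which the bound is true. They include some singular ones.
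\end{abstract}

\section{Introduction}

Our purpose is to find out how small the Bayes risk can be made in a quantum i.i.d.\ model. We receive $N$ systems, each in the state $\rho(\theta)$, we may measure them jointly in any way, and we must estimate a vector $\psi(\theta)$. The loss is, exactly or locally, a quadratic form in the error with matrix $\widetilde G(\theta)$. Write $R^{(N)}(\theta)$ for the risk of a measurement-and-estimator, $R^{(N)}(\pi)$ for its average under a prior $\pi$, and $R_*^{(N)}(\pi)$ for the infimum of that average over all procedures. Let $\C(\theta)=\C_{G_0}(\theta)$ be the bound of \citet{holevo82} for the weight $G_0=\psi'^\top\widetilde G\psi'$. The main theorem of \citet{gill08}, see also \citet{gillguta13}, is
\begin{equation}\label{lower}
\liminf_{N\to\infty}NR_*^{(N)}(\pi)~\ge~\E_\pi\C .
\end{equation}
It assumes a smooth finite-dimensional model, a nonsingular $G_0$, and a smooth compactly supported prior density which vanishes on the boundary and has finite ``information'' $\EuScript J(\pi)$. On heuristic grounds Gill expected two further things. One is that the bound is sharp,
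\begin{equation}\label{sharp}
\lim_{N\to\infty}NR_*^{(N)}(\pi)~=~\E_\pi\C .
\end{equation}
The other is that Bayes optimal procedures are asymptotically optimal also pointwise, and for other priors.

Much has since been learnt about the \emph{local} problem in finite dimension. Attainability of the Holevo bound follows from quantum local asymptotic normality \citep{kahnguta09,yfg13}. \citet{ych19} attain it with one estimator at all states of nondegenerate spectrum. \citet{fy23} prove representation and local minimax theorems, and \citet{ning26} gives finite-sample guarantees near a known faithful state. These results make (\ref{sharp}) very plausible for a smooth compact family of faithful states. But a Bayes risk also depends on rare large errors, and on neighbourhoods of points where the model degenerates. To our knowledge (\ref{sharp}) has been established only for special families: pure states \citep{hayashi98}, qubits with invariant priors \citep{bagan06}, and functions of the spectrum with invariant priors \citep{lahiry26}. The review of \citet{dgg20} gives (\ref{lower}) as the general Bayesian result.

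Here we settle both of Gill's expectations and delimit the range of (\ref{lower}). Theorem~\ref{t:lower} proves (\ref{lower}) for an arbitrary prior density. The Hilbert space may be infinite-dimensional, the rank may vary, $G_0$ may be singular, and smoothness is needed only off a null set. Theorem~\ref{t:point} shows that every procedure attaining a finite bound satisfies
\begin{equation}\label{point}
\E_\pi\bigl|NR^{(N)}(\theta)-\C(\theta)\bigr|~\to~0 .
\end{equation}
Theorem~\ref{t:sharp} gives a necessary and sufficient condition for (\ref{sharp}). Some condition is needed, as we show with an analytic and identifiable qubit model. For fidelity loss in finite dimension the condition always holds, and we obtain the exact constant for estimating a completely unknown state of any dimension and rank, under any prior density. Theorem~\ref{t:flat} drops the density. For a regular model and a compactly supported prior, (\ref{lower}) holds if and only if
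\begin{equation}\label{flat}
\delta_\pi(s)~=~s\int|\nabla(\pi*\gamma_s)|\,\dd\theta~\to~0\qquad\text{as }s\to0,
\end{equation}
where $\gamma_s$ is the $\EuScript N(0,s^2\mathbf 1)$ density. That singular priors can behave differently was shown for classical additive noise by \citet{wuverdu11}. Throughout, $\theta$ and $\psi$ are finite-dimensional, and we obtain no rates of convergence.

For the lower bound we use an information inequality for biased estimators and integrate by parts, as in the classical work of \citet{bs80} and \citet{browngajek90}; compare \citet{gilllevit95}. We do this only in windows of width $N^{-1/2}$, which is why the prior need not be smooth. Convex duality plays the role of Gill's dual Holevo bound. For the upper bound we use a Gaussian pointer measurement in the manner of \citet{ak65}, inside a multi-step scheme like that of \citet{gillmassar00}. Pointers coupled to collective observables have also been considered by \citet{tsang26} and \citet{chengreen26}, and related Gaussian smoothings by \citet{yfg13} and \citet{ning26}. We need an error estimate in mean square which is uniform over all states, and we prove one.

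The next section collects the quantum ingredients. The three sections after it are almost entirely classical. We end with three examples, and two technical proofs are left to an appendix.

\section{The quantum i.i.d.\ model and its Holevo bound}\label{s:model}

\paragraph{States, measurements and loss.}
The states $\rho(\theta)$, for $\theta$ in an open set $\Theta\subseteq\R^p$, are density operators on a separable Hilbert space $\EuScript H$. An estimator is a positive operator valued measure (POVM) on $\EuScript H^{\otimes N}$ with outcome $\widehat\psi\in\R^q$, and it incurs loss $l(\widehat\psi,\theta)\ge0$. All functions are assumed measurable. We regard $A(\theta)=\rho(\theta)^{1/2}$ as a unit vector in the space of Hilbert--Schmidt operators, with $\langle S,S'\rangle=\tr S^*S'$ and norm $\|\cdot\|_2$. For linear maps, $\|\cdot\|$ is the operator norm. Unit vectors $S$, $S'$ are purifications of $SS^*$, $S'S'^*$, so
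\begin{equation}\label{tv}
\tfrac12\bigl\|(SS^*)^{\otimes N}-(S'S'^*)^{\otimes N}\bigr\|_1
\le\bigl(1-|\langle S,S'\rangle|^{2N}\bigr)^{1/2}\le\sqrt N\,\|S-S'\|_2 .
\end{equation}
Our standing conditions are the following.
\begin{itemize}
\item[(S)] Apart from a $\pi$-null set, $\Theta$ is a countable union of compact sets on each of which $A$ and $\psi$ are Lipschitz.
\item[(L)] The loss $l(a,\theta)$ is continuous in $a$. For $\pi$-almost every $\theta$ there is a positive-definite $\widetilde G(\theta)$ with $l(\psi(\theta)+u,\theta)=u^\top\widetilde G(\theta)u+o(|u|^2)$, and $\inf_{|u|\ge r}l(\psi(\theta)+u,\theta)>0$ for each $r>0$.
\end{itemize}
In finite dimension (S) holds whenever $\rho$ and $\psi$ are locally Lipschitz, because the square root is Lipschitz on the states with spectrum in $\{0\}\cup[1/k,1]$. Thus Gill's setting is included. Theorems~\ref{t:lower}--\ref{t:sharp} and their proofs are unchanged if $\Theta$ is a countable disjoint union of open sets of various dimensions. This covers manifolds, and priors which mix different ranks.

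Suppose $\pi$ has a density. On each set in (S), extend $A$ and $\psi$ to Lipschitz maps on $\R^p$ (Kirszbraun's theorem) and differentiate almost everywhere (Rademacher's theorem, valid for Hilbert space values). This defines $A'$, $\psi'$ and $\partial_i\rho=(\partial_iA)A+A\,\partial_iA$ almost everywhere, independently of the extensions. By the theorems of Lusin and Egorov, $\pi$-almost all of $\Theta$ is covered by countably many disjoint compact sets, called \emph{cells}, on each of which
\begin{itemize}
\item $A$, $\psi$, $A'$, $\psi'$, $\widetilde G$ and the function $\C$ defined below are continuous;
\item the first order Taylor remainders of $A$ and $\psi$ between points $\theta,\theta'$ of the cell are uniformly $o(|\theta-\theta'|)$;
\item both parts of (L) hold uniformly.
\end{itemize}
Call $\theta$ \emph{good} if it is a Lebesgue density point of its cell; $\pi$-almost every point is good. A good point can be approached within its cell from every direction. Hence the relations $\|A\|_2=1$ and $A\ge0$ give
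\begin{equation}\label{kernel}
\langle A,A'h\rangle=0,\qquad P^\perp(A'h)P^\perp=0\qquad(h\in\R^p),
\end{equation}
where $P^\perp=\mathbf 1-P$ is the projection on the kernel of $\rho(\theta)$.

\paragraph{The Holevo bound and its conjugate.}
For a tuple $Y$ of Hilbert--Schmidt operators let $Z(Y)_{jk}=\langle Y_j,Y_k\rangle$, and put
\[
\Phi(Y)=\min\{\tr V:V\text{ real symmetric},\ V\ge Z(Y)\}=\tr\bigl(\Re Z+\mathrm{abs}\,\Im Z\bigr).
\]
The second expression is from \citet{holevo82}. The function $\Phi$ is continuous and at least $\sum_j\|Y_j\|_2^2$. It is convex, because $c^*Z(Y)c=\|\sum_j c_jY_j\|_2^2$ is convex for every complex vector $c$. For a tuple $X$ of bounded self-adjoint operators (observables) write
\[
(DX)_{ji}=\tr(\partial_i\rho\,X_j)=2\Re\langle\partial_iA,X_jA\rangle .
\]
For real matrices $B$ and $\Lambda$ of the same size, with $p$ columns, define
\[
\Gamma(B)=\inf_{X:\,DX=B}\Phi(XA),\qquad
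\Gamma^*(\Lambda)=\sup_X\bigl\{2\tr\Lambda^\top DX-\Phi(XA)\bigr\},
\]
with $\inf\emptyset=\infty$. Subtracting from each $X_j$ its mean leaves $DX$ unchanged and does not increase $\Phi$. For a real contraction $O$ we have $\Phi(OY)\le\Phi(Y)$, so $\Gamma(OB)\le\Gamma(B)$. Hence $\Gamma(B)$ depends only on $B^\top B$, and we set
\[
\C~=~\C_{G_0}~=~\Gamma(G_0^{1/2})~=~\Gamma(\widetilde G^{1/2}\psi')~\in~[0,\infty].
\]
For nonsingular $G_0$, the substitution $X\mapsto G_0^{1/2}X$ shows that this is the usual Holevo bound.

The function $\Gamma$ is convex and is finite exactly on a linear subspace, the range of $D$. It is therefore closed, and has a subgradient wherever it is finite. Its conjugate $\Gamma^*$ is finite and convex, hence continuous. Convex duality gives:

\begin{fact}\label{f:dual}
Let $B=\widetilde G^{1/2}\psi'$ and $\Gamma_\Lambda=2\tr\Lambda^\top B-\Gamma^*(\Lambda)$. Then $\C=\sup_\Lambda\Gamma_\Lambda$, and the supremum is attained if it is finite.
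\end{fact}

It suffices to take rational $\Lambda$ here, and countably many finite-rank $X$ in the definition of $\Gamma^*$. So $\C$ is measurable in $\theta$.

The next lemma is the $N$-copy Holevo inequality of \citet{hm08}, written for biased estimators.

\begin{lemma}\label{l:info}
Let $t\mapsto A_t$ be a continuously differentiable family of self-adjoint unit vectors, $\rho_t=A_t^2$, and define $\Gamma_t$ from this model at $t$. If a measurement on $\rho_t^{\otimes N}$ has a bounded outcome with mean $m(t)$ and covariance matrix $V$, then $\tr V\ge\Gamma_t(m'(t)/\sqrt N)$.
\end{lemma}

\begin{proof}
Fix $t$. Let $T_j$ be the first moment operator of the $j$th component of the outcome, minus $m_j(t)$. Naimark's dilation gives $V\ge Z(TA_t^{\otimes N})$. Let $X_j^k$ be the observable on the $k$th copy obtained from $T_j$ by taking expectations over all other copies. Projecting $T_jA_t^{\otimes N}$ on $A_t\otimes\dots\otimes A_t^\perp\otimes\dots\otimes A_t$, with the orthogonal complement in place $k$, gives the tensor with $X_j^kA_t$ in that place. These $N$ subspaces are orthogonal. With $X=N^{-1/2}\sum_kX^k$, the Cauchy--Schwarz inequality gives $V\ge\sum_kZ(X^kA_t)\ge Z(XA_t)$. The product rule gives $m'(t)=\sum_kDX^k=\sqrt N\,DX$.
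\end{proof}

We also need a semicontinuity property, proved in the appendix. It allows the rank to change.

\begin{lemma}\label{l:usc}
At a good point put $A_t=(A+A't)/\|A+A't\|_2$ for $t\in\R^p$. Then $\limsup_{t\to0}\Gamma_t^*(\Lambda)\le\Gamma^*(\Lambda)$ for each $\Lambda$.
\end{lemma}

\paragraph{Measuring noncommuting means.}
Fix observables $X_1,\dots,X_p$ and a real positive-definite matrix $\Sigma$. For any state $\sigma$, let $x(\sigma)$ be the vector of means of the $X_j$. Let $Z_{jk}=\tr\sigma(X_j-x_j)(X_k-x_k)$ and $\Omega=\Im Z$, and put
\[
W(\sigma)=\Re Z+\Sigma+\tfrac14\,\Omega\,\Sigma^{-1}\Omega^\top .
\]
Write $d_2$ for the quadratic Wasserstein distance between probability laws.

\begin{lemma}\label{l:pointer}
There are measurements on $n$ copies, depending only on $X$ and $\Sigma$, with outcomes $\widehat x$ such that the $d_2$-distance between the law of $\sqrt n(\widehat x-x(\sigma))$ and $\EuScript N(0,W(\sigma))$ tends to zero uniformly over all states $\sigma$.
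\end{lemma}

\begin{proof}
Let $S_j=n^{-1/2}\sum_kX_j^{(k)}$, where $X_j^{(k)}$ acts on copy $k$. Let $\phi$ be the positive square root of the $\EuScript N(0,\Sigma^{-1}/4)$ density. Apply the isometry
\[
\Psi\mapsto f,\qquad f(v)=\phi(v)\,e^{-iv\cdot S}\Psi,
\]
from $\EuScript H^{\otimes n}$ to $L^2(\R^p;\EuScript H^{\otimes n})$. Then measure the commuting operators $Q_j=i\,\partial/\partial v_j$ and report $\widehat x=Q/\sqrt n$. Subtracting constants from the $X_j$ just shifts $\widehat x$, so in the analysis we may assume $x(\sigma)=0$. We take $\Psi$ to be a purification of $\sigma^{\otimes n}$. All error terms below are uniform in $\sigma$.

The characteristic function of the outcome $Q$ at $s$ is
\[
\int\langle f(v),f(v-s)\rangle\,\dd v=\int\phi(v)\phi(v-s)
\bigl(\tr\sigma\,e^{iv\cdot X/\sqrt n}e^{-i(v-s)\cdot X/\sqrt n}\bigr)^n\dd v .
\]
By Taylor expansion the $n$th power, which has modulus at most $1$, equals $\exp(-\frac12s^\top\Re Z\,s-iv^\top\Omega s)+o(1)$. Also $\phi(v)\phi(v-s)$ is $\exp(-\frac12s^\top\Sigma s)$ times the $\EuScript N(s/2,\Sigma^{-1}/4)$ density. Since $s^\top\Omega s=0$, the integral is $\exp(-\frac12s^\top Ws)+o(1)$.

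For the second moments put $X_j(u)=\int_0^1e^{itu\cdot X}X_je^{-itu\cdot X}\dd t$. Duhamel's formula gives
\[
Q_jf=e^{-iv\cdot S}\bigl(i\,\partial_j\phi+\phi\,S_j(v)\bigr)\Psi,\qquad
S_j(v)=n^{-1/2}\sum_kX_j(v/\sqrt n)^{(k)} .
\]
As $\phi$ is real and $S_j(v)$ is self-adjoint, there is no cross term in the squared norm:
\[
\|Q_jf\|^2=\Sigma_{jj}+\int\phi(v)^2\Bigl\{\mathrm{var}_\sigma X_j(v/\sqrt n)+n\bigl(\tr\sigma X_j(v/\sqrt n)\bigr)^2\Bigr\}\dd v .
\]
Now $X_j(u)=X_j+\frac i2[u\cdot X,X_j]+O(|u|^2)$ in operator norm. So the expression in braces is $Z_{jj}+(\Omega v)_j^2+O((1+|v|^4)/\sqrt n)$, and $\|Q_jf\|^2=W_{jj}+o(1)$.

Every sequence of states has a subsequence along which $W$ converges. Along it we have weak convergence and convergence of second moments, hence convergence in $d_2$. This proves uniformity.
\end{proof}

Take $\Sigma=\frac12\mathrm{abs}\,\Omega+\eta\mathbf 1$, computed at a given state $\rho=A^2$ in which the $X_j$ have mean zero. Since $\Omega$ commutes with $\mathrm{abs}\,\Omega$, we get $\frac14\Omega\Sigma^{-1}\Omega^\top\le\frac12\mathrm{abs}\,\Omega$. This gives:

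\begin{fact}\label{f:pointer}
For such $X$, a suitable $\Sigma$ makes $\tr W(\rho)\le\Phi(XA)+p\eta$, for any $\eta>0$.
\end{fact}

\section{The lower bound, Bayesian and pointwise}

Fix a sequence of estimators. Define the truncated normalized risk
\[
r_{N,K}(\theta)=\E_\theta\min\{Nl(\widehat\psi,\theta),K\}~\le~NR^{(N)}(\theta),
\]
and set it to zero outside $\Theta$.

\begin{theorem}\label{t:lower}
Suppose $\pi$ has a density and {\rm(S)} and {\rm(L)} hold. Then for every sequence of estimators
\[
\lim_{K\to\infty}\liminf_{N\to\infty}\E_\pi\,r_{N,K}~\ge~\E_\pi\C .
\]
In particular (\ref{lower}) holds, whether or not $\E_\pi\C$ is finite.
\end{theorem}

\begin{theorem}\label{t:point}
Under the same conditions, any sequence of estimators with $NR^{(N)}(\pi)\to\E_\pi\C<\infty$ satisfies (\ref{point}). It is therefore also asymptotically optimal for every prior bounded by a multiple of $\pi$.
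\end{theorem}

Both theorems come from one local inequality. We write $\theta_N=\theta+h/\sqrt N$.

\begin{lemma}\label{l:local}
Let $\theta$ be good and $B=\widetilde G(\theta)^{1/2}\psi'(\theta)$. There are functions $\overline r_{N,K}:\R^p\to[0,K]$, nondecreasing in $K$, with the following properties.
\begin{itemize}
\item[\rm(i)] $r_{N,K}(\theta_N)-\overline r_{N,K}(h)\to0$ in measure on bounded sets of $h$.
\item[\rm(ii)] $\overline r_{N,K}$ has Lipschitz constant at most $2\sqrt K\|B\|+K\|A'\|$.
\item[\rm(iii)] Let $w_N\ge0$ be uniformly bounded Lipschitz functions supported in $\{|h|\le L\}$, and let $K\ge4\|B\|^2L^2$. Then for each $\Lambda$,
\[
\int w_N\,(\overline r_{N,K}-\Gamma_\Lambda)\,\dd h~\ge~-\int\frac{|\Lambda\nabla w_N|^2}{w_N}\,\dd h-o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $T=\sqrt N\,\widetilde G(\theta)^{1/2}(\widehat\psi-\psi(\theta))$. Define $\overline r_{N,K}(h)$ as the expectation of $\min\{|T-Bh|^2,K\}$ when the given measurement is applied to $N$ copies of $A_t^2$, where $t=h/\sqrt N$ and $A_t$ is as in Lemma~\ref{l:usc}.

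For $h$ in a given ball, outside a set of vanishing measure, $\theta_N$ lies in the cell of $\theta$. For these $h$ we have $\|A(\theta_N)-A_t\|_2=o(N^{-1/2})$, using (\ref{kernel}). By (\ref{tv}) the two outcome distributions then differ by $o(1)$ in total variation. The two truncated losses differ by $o(1)$ uniformly in the outcome. Indeed, while $|T|$ is bounded this follows from the expansions of $l$ and $\psi$, and when $|T|$ exceeds a large constant both truncated losses equal $K$ for large $N$, by (L). This proves (i).

By (\ref{kernel}), $\|A+A't\|_2\ge1$. Radial projection on the unit ball is a contraction, so $\|A_t-A_{t'}\|_2\le\|A'\|\,|t-t'|$. Now (\ref{tv}) gives (ii).

For (iii), project $T$ on the ball of radius $\|B\|L$ about the origin. For $|h|\le L$ the squared distance from the projection to $Bh$ is at most $\min\{|T-Bh|^2,K\}$. Write the mean of the projection as $Bh+b(h)$. Lemma~\ref{l:info} and the definition of $\Gamma_t^*$ give
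\[
\overline r_{N,K}~\ge~|b|^2+\Gamma_t(B+b')~\ge~|b|^2+2\tr\Lambda^\top(B+b')-\Gamma_t^*(\Lambda).
\]
By Lemma~\ref{l:usc} the right hand side is at least $\Gamma_\Lambda+|b|^2+2\tr\Lambda^\top b'-o(1)$, uniformly for $|h|\le L$. Multiply by $w_N$, integrate by parts, and use $w_N|b|^2-2b^\top\Lambda\nabla w_N\ge-|\Lambda\nabla w_N|^2/w_N$.
\end{proof}

Fix a probability density $w_1$ which is the square of a smooth function supported in the unit ball. Then $J=\int|\nabla w_1|^2/w_1$ is finite. The rescaled density $w_L(h)=L^{-p}w_1(h/L)$ has information $J/L^2$.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Translation is continuous in $L^1$ and $r_{N,K}\le K$. So for each $h$,
\begin{equation}\label{shift}
\int\bigl(r_{N,K}(\theta_N)-r_{N,K}(\theta)\bigr)\,\pi(\dd\theta)~\to~0 .
\end{equation}
Take $L=K^{1/4}$ and $g_K(\theta)=\liminf_N\int w_L(h)\,r_{N,K}(\theta_N)\,\dd h$. Averaging (\ref{shift}) over $h$ and using Fatou's lemma, we get $\liminf_N\E_\pi r_{N,K}\ge\E_\pi g_K$. At a good point, Lemma~\ref{l:local} gives $g_K\ge\Gamma_\Lambda-\|\Lambda\|^2J/L^2$ for all large $K$. Hence $\liminf_Kg_K\ge\C$ by Fact~\ref{f:dual}. A second application of Fatou's lemma finishes the proof.
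\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:point}]
Theorem~\ref{t:lower} applies to the restrictions of $\pi$ to any Borel set $E$ and to its complement. With the hypothesis, this gives
\begin{equation}\label{ui}
\int_ENR^{(N)}\dd\pi\to\int_E\C\,\dd\pi,\qquad
\tau(K):=\limsup_N\E_\pi\bigl(NR^{(N)}-r_{N,K}\bigr)\xrightarrow[K\to\infty]{}0 .
\end{equation}
Let $E$ be the set of good points at which $\C$, $\|B\|$ and $\|A'\|$ are at most $m$ and $\C=\Gamma_\Lambda$ for some $\|\Lambda\|\le m$. By Fact~\ref{f:dual}, $\pi(E)\to1$ as $m\to\infty$.

The idea is to tilt the local prior towards the places where the risk is too small. Fix $K'$, $L$, $0<\eta<1/m$, and $K\ge\max(K',4m^2L^2)$. For $\theta\in E$ put $\chi=(\C(\theta)-\overline r_{N,K'})_+$. This function of $h$ is at most $m$, and has a Lipschitz constant $\kappa$ depending only on $m$ and $K'$. The weight $w_N=w_L(1+\eta\chi)$ satisfies $\int|\nabla w_N|^2/w_N\le4J/L^2+2\eta^2\kappa^2$. Moreover
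\[
\chi\,(\overline r_{N,K}-\C(\theta))\le-\chi^2+m(\overline r_{N,K}-\overline r_{N,K'}).
\]
So Lemma~\ref{l:local}(iii), with a maximizing $\Lambda$, yields
\begin{align*}
\eta\int w_L\chi^2~\le~&\int w_L(\overline r_{N,K}-\C(\theta))+\eta m\int w_L(\overline r_{N,K}-\overline r_{N,K'})\\
&+m^2(4J/L^2+2\eta^2\kappa^2)+o(1).
\end{align*}
By Lemma~\ref{l:local}(i) we may replace each $\overline r(h)$ by $r(\theta_N)$. By continuity on the cell we may replace $\C(\theta)$ inside $\chi$ by $\min(\C(\theta_N),m)$. All terms are bounded. Integrate over $E$, remove the shifts as in (\ref{shift}), and use (\ref{ui}):
\[
\limsup_N\int_E(\C-r_{N,K'})_+^2\,\dd\pi~\le~m\,\tau(K')+\frac{4m^2J}{\eta L^2}+2\eta m^2\kappa^2 .
\]
The left hand side can only decrease if $r_{N,K'}$ is replaced by $NR^{(N)}$. Let $L\to\infty$, then $\eta\to0$, then $K'\to\infty$. We find $\int_E(\C-NR^{(N)})_+^2\,\dd\pi\to0$. Since $m$ is arbitrary and $\C$ is integrable, $\E_\pi(\C-NR^{(N)})_+\to0$. Together with $\E_\pi(\C-NR^{(N)})\to0$, this is (\ref{point}). The last assertion follows from (\ref{point}) and Theorem~\ref{t:lower}.
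\end{proof}

\section{Sharpness of the bound}

To attain the bound we ask that the model be identifiable and nonsingular, and that the loss be comparable to squared error.
\begin{itemize}
\item[(I)] Off a $\pi$-null set, $\rho$ is injective and $\partial_1\rho,\dots,\partial_p\rho$ are linearly independent.
\item[(Q)] For some constant $\beta$ and $\pi$-almost all $\theta$, we have $\beta^{-1}|u|^2\le l(\psi(\theta)+u,\theta)\le\beta|u|^2$ for all $u$.
\end{itemize}
The remaining obstacle is described by the next condition, in which the expectation is over both $\theta\sim\pi$ and the data. It asks only for the right rate, with any constant.
\begin{itemize}
\item[(U)] There are estimators $\widetilde\psi$ whose errors $e_N=\sqrt N\,|\widetilde\psi-\psi(\theta)|$ satisfy $\lim_{L\to\infty}\limsup_N\E[e_N^2;\,e_N>L]=0$.
\end{itemize}

\begin{theorem}\label{t:sharp}
Suppose $\pi$ has a density and {\rm(S)}, {\rm(L)}, {\rm(I)} and {\rm(Q)} hold. If $\E_\pi\C=\infty$ then (\ref{sharp}) holds. If $\E_\pi\C<\infty$ then (\ref{sharp}) holds if and only if {\rm(U)} does.
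\end{theorem}

The following sufficient conditions are proved in the appendix.

\begin{proposition}\label{p:pilot}
Condition {\rm(U)} holds in each of these cases, with or without a prior density.
\begin{itemize}
\item[\rm(a)] $\dim\EuScript H<\infty$ and $\psi$ is a Lipschitz function of $\rho^{1/2}$.
\item[\rm(b)] $\pi$ has compact support $\Theta_0\subset\Theta$; $\rho$ (in trace norm) and $\psi$ are continuously differentiable; and on $\Theta_0$, $\rho$ is injective with linearly independent partial derivatives.
\end{itemize}
\end{proposition}

By (b), Gill's bound is sharp in his own setting if $\widetilde G$ is continuous and the model is identifiable and nonsingular throughout the support of the prior. We prove Theorem~\ref{t:sharp} by building estimators which are good on small pieces of a cell, and then joining them.

\begin{lemma}\label{l:piece}
Let $\theta_0$ be a point of a cell at which the $\partial_i\rho$ are linearly independent, and let $0<\eps<1$. There are a neighbourhood $U$ of $\theta_0$ in the cell, a number $r>0$, positive-definite matrices $F$, $M$, $V$, a continuous map $\overline\psi:\R^p\to\R^q$, and estimators $\widehat\theta$ based on $n$ copies, such that for all $\theta\in U$:
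\begin{itemize}
\item[\rm(a)] $l(\psi(\theta)+u,\theta)\le|Fu|^2$ for $|u|\le r$, and $|F(\overline\psi(t)-\psi(\theta))|\le|M(t-\theta)|$ for all $t\in\R^p$.
\item[\rm(b)] $G_0(\theta_0)\le M^2\le G_0(\theta_0)+\eps\mathbf 1$, $\ \tr M^2V\le\C(\theta)+\eps$, and $V\ge(2\|A'(\theta_0)\|)^{-2}\mathbf 1$.
\item[\rm(c)] For $n$ beyond a threshold not depending on $\theta$, the law of $\sqrt n(\widehat\theta-\theta)$ is within $d_2$-distance $\eps$ of $\EuScript N(0,V)$, and $n\E_\theta|M(\widehat\theta-\theta)|^2\le\tr M^2V+\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
We work at $\theta_0$. The map $D$ is onto, so $\Gamma$ is finite and continuous on $p\times p$ matrices. Choose $F^2>\widetilde G$ and $M^2>\psi'^\top F^2\psi'$, so close to $\widetilde G$ and $G_0$ that $M^2\le G_0+\eps\mathbf 1$ and $\Gamma(M)<\C(\theta_0)+\eps/2$. By Fact~\ref{f:pointer} there are $X$ and $\Sigma$ such that $DX=M$ and $W=W(\rho(\theta_0))$ has trace less than $\C(\theta_0)+\eps/2$. Put $V=M^{-1}WM^{-1}$, so that $\tr M^2V=\tr W$. For a unit vector $h$, the mean of the observable $h^\top M^{-1}X$ has derivative $1$ in direction $h$, and its variance is at most $h^\top Vh$. The Cauchy--Schwarz inequality gives $1\le2\|A'\|(h^\top Vh)^{1/2}$. So (b) holds for small $U$.

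For small $U$ and $r$, the strict inequalities for $F$ and $M$ give the first part of (a), and make the map $M\theta\mapsto F\psi(\theta)$ a contraction on $MU$. Its Kirszbraun extension defines $\overline\psi$.

Given $\eta>0$, shrink $U$ until $\theta\mapsto x(\rho(\theta))-M\theta$ is $\eta$-Lipschitz on $U$. Let $\zeta$ be an $\eta$-Lipschitz extension to $\R^p$. For small $\eta$, the map $t\mapsto Mt+\zeta(t)$ is a bi-Lipschitz bijection. Let $\widehat\theta$ be the preimage under it of the outcome $\widehat x$ of Lemma~\ref{l:pointer}. With $\Delta=\widehat x-x(\rho(\theta))$ we have
\[
\widehat\theta-\theta=M^{-1}\Delta+O(\eta|\Delta|).
\]
Since $W(\rho(\theta))$ is continuous on the cell, Lemma~\ref{l:pointer} gives (c) once $\eta$ and $U$ are small enough.
\end{proof}

\begin{lemma}\label{l:glue}
Assume {\rm(I)}, {\rm(Q)} and {\rm(U)}, let $0<\eps<1$, and put $n=\lceil(1-\eps)N\rceil$. There are disjoint compact sets $\Theta_1,\dots,\Theta_k$, of total prior mass at least $1-\eps$, each contained in a neighbourhood from Lemma~\ref{l:piece}, with the following property. For any estimators $\check\theta_1,\dots,\check\theta_k$ based on $n$ copies,
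\[
NR_*^{(N)}(\pi)~\le~\frac1{1-\eps}\sum_i\int_{\Theta_i}n\E_\theta|M_i(\check\theta_i-\theta)|^2\,\pi(\dd\theta)+8\beta\eps+o(1).
\]
Here and below a subscript $i$ refers to the objects of Lemma~\ref{l:piece} belonging to $\Theta_i$.
\end{lemma}

\begin{proof}
Split the other $N-n$ copies into two nearly equal groups. On the first group compute the estimator $\widetilde\psi$ of (U), and put $e=\sqrt N\,|\widetilde\psi-\psi(\theta)|$. Choose $L\ge1$ with $\limsup_N\E[e^2;e>L]<\eps$.

Only now do we choose the $\Theta_i$. Almost all of $\Theta$ is covered by countably many neighbourhoods from Lemma~\ref{l:piece}. Make them disjoint and use inner regularity of $\pi$. We obtain finitely many disjoint compact sets which avoid the null set of (I) and miss prior mass at most $\eps/L^2$.

The second group is used to guess $i$. Take a dense sequence of unit vectors $v_j$, $j\ge1$, in $\EuScript H$, and complete the operators $2^{-j}v_jv_j^*$ to a POVM. Its outcome distribution determines the state and is continuous in it. So the images of the $\Theta_i$ are disjoint compact subsets of $\ell^2$. The empirical distribution of $m$ outcomes has mean square $\ell^2$-error at most $1/m$. Choosing the nearest image therefore finds the right $i$ with probability tending to one, uniformly on $\bigcup_i\Theta_i$.

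Given the guess $i$, compute $\check\theta_i$ on the remaining $n$ copies. Let $\widehat\psi$ be the point nearest to $\overline\psi_i(\check\theta_i)$, in the norm $|F_i\cdot|$, of the closed Euclidean ball with centre $\widetilde\psi$ and radius $L/\sqrt N$.

If $e>L$, then $Nl\le\beta(L+e)^2\le4\beta e^2$. If $e\le L$, then $Nl\le4\beta L^2$. If $e\le L$ and moreover $\theta\in\Theta_i$ for the guessed $i$, we can say more. The ball is convex and contains $\psi(\theta)$, so the projection does not increase the $|F_i\cdot|$-distance to $\psi(\theta)$. Once $2L/\sqrt N\le\min_ir_i$, Lemma~\ref{l:piece}(a) gives $l\le|M_i(\check\theta_i-\theta)|^2$. The three groups of copies are independent given $\theta$, and adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
The infinite case is contained in Theorem~\ref{t:lower}. Suppose (U) holds, and take $\check\theta_i=\widehat\theta_i$ in Lemma~\ref{l:glue}. Then
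\[
\limsup_NNR_*^{(N)}(\pi)\le\frac{\E_\pi\C+2\eps}{1-\eps}+8\beta\eps .
\]
Letting $\eps\to0$ and using Theorem~\ref{t:lower} gives (\ref{sharp}). Conversely, suppose (\ref{sharp}) holds with a finite limit, and choose estimators which attain it. By (\ref{ui}), $\limsup_N\E(Nl-K)_+\to0$ as $K\to\infty$. In view of (Q), these estimators satisfy (U).
\end{proof}

\section{Priors without a density}

In this section the problem is \emph{regular}: $A$ and $\psi$ are continuously differentiable on $\Theta$; $\rho$ is injective with linearly independent partial derivatives everywhere; the loss is exactly quadratic with $\widetilde G$ continuous and positive-definite; and $G_0$ is nonsingular everywhere. Call a prior \emph{flat} if it satisfies (\ref{flat}).

\begin{theorem}\label{t:flat}
Let $\pi$ be any probability measure with compact support $\Theta_0\subset\Theta$ in a regular problem. Then $\limsup_NNR_*^{(N)}(\pi)\le\E_\pi\C<\infty$. The lower bound (\ref{lower}) holds, and hence (\ref{sharp}) holds, if and only if $\pi$ is flat.
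\end{theorem}

So the answer depends on neither the model nor the loss. Priors with a density are flat, by approximation with smooth densities. A point mass is not. For $p=1$ there are singular measures whose distribution functions have second differences $o(t)$ at step $t$, uniformly \citep{piranian66,kahane69}. Integrating the second difference against $\gamma_s''$ shows that the smoothed density has derivative $o(1/s)$. After multiplication by a smooth cut-off, such a measure gives a flat singular prior.

\begin{proof}
Lemmas~\ref{l:piece} and \ref{l:glue} used the prior density only to provide cells. By Lusin's theorem for $\pi$, we can now take as cells compact subsets of $\Theta_0$ on which $\C$ is continuous. Conditions (I) and (Q) hold, and (U) holds by Proposition~\ref{p:pilot}(b). The proof of that proposition also shows that $\C$ is bounded on $\Theta_0$. The upper bound follows as in Theorem~\ref{t:sharp}.

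\emph{Flatness is sufficient.} In a regular problem (\ref{kernel}) and Lemma~\ref{l:local} hold at every point. So the proof of Theorem~\ref{t:lower} applies as soon as we have (\ref{shift}). Write $r=r_{N,K}$. By (\ref{tv}) and the regularity of the loss, there is a constant $\kappa$ such that $|r(\theta_N)-r(\theta)|\le\kappa|h|+o(1)$, uniformly for bounded $h$ and for $\theta$ in a compact neighbourhood of $\Theta_0$. With $s=\eta/\sqrt N$ it follows that $|r-r*\gamma_s|\le\kappa\eta\sqrt p+o(1)$ on that neighbourhood. Moving the convolution to $\pi$, we bound the absolute value of the integral in (\ref{shift}) by
\[
2\kappa\eta\sqrt p+o(1)+\frac{K|h|}{\sqrt N}\int|\nabla(\pi*\gamma_s)|
~=~2\kappa\eta\sqrt p+o(1)+\frac{K|h|}{\eta}\,\delta_\pi(s).
\]
Let $N\to\infty$ and then $\eta\to0$.

\emph{Flatness is necessary.} We improve the estimators $\widehat\theta_i$ by a small correction, as in the classical argument of \citet{brown71}. Apply Lemma~\ref{l:glue} with $\eps<1/2$, taking the centres of the neighbourhoods in $\Theta_0$. By Lemma~\ref{l:piece}(b) and compactness, there is a constant $\mu$, \emph{independent of $\eps$}, such that all $M_i^2$ and $V_i$ lie between $\mu^{-1}\mathbf 1$ and $\mu\mathbf 1$. In the rest of the proof, $c$ denotes constants independent of $\eps$, $i$, $n$ and $t$.

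Put $s_0=\sqrt{2\mu}$ and $s=s_0/\sqrt n$. Let $f$ be the unit vector field in the direction of $\nabla(\pi*\gamma_s)$, with $f=0$ where the gradient vanishes. Define
\[
f_i=f*\EuScript N\bigl(0,(s_0^2\mathbf 1-V_i)/n\bigr),\qquad g_i=M_i^{-2}V_i^{-1}f_i .
\]
As $s_0^2\mathbf 1-V_i\ge\mu\mathbf 1$, the field $g_i$ is bounded by $c$ and is $c\sqrt n$-Lipschitz. For $0<t\le1$ take $\check\theta_i=\widehat\theta_i+tn^{-1/2}g_i(\widehat\theta_i)$. Its normalized error is $\xi+tg_i(\theta+\xi/\sqrt n)$, a $c$-Lipschitz function of $\xi=\sqrt n(\widehat\theta_i-\theta)$. By Lemma~\ref{l:piece}(c), replacing the law of $\xi$ by $\EuScript N(0,V_i)$ changes the normalized risk by at most $c\eps$. For Gaussian $\xi$, integration by parts gives
\[
\E\,\xi^\top M_i^2g_i(\theta+\xi/\sqrt n)=n^{-1/2}\,\E\operatorname{div}f_i(\theta+\xi/\sqrt n)=n^{-1/2}\operatorname{div}(f*\gamma_s)(\theta).
\]
The last expression does not depend on $i$, and is bounded by $c$. Its $\pi$-integral is $-n^{-1/2}\int f\cdot\nabla(\pi*\gamma_s)=-\delta_\pi(s)/s_0$. Hence Lemma~\ref{l:glue} yields
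\[
NR_*^{(N)}(\pi)~\le~\E_\pi\C-\frac{2t}{s_0}\,\delta_\pi(s_0/\sqrt n)+c(t^2+\eps)+o(1).
\]
Take $t=\sqrt\eps$, and note that $n$ runs through all large integers as $N$ does. If (\ref{lower}) holds, we get $\limsup_n\delta_\pi(s_0/\sqrt n)\le c\sqrt\eps$. As $\eps$ is arbitrary, $\delta_\pi(s_0/\sqrt n)\to0$. Further convolution cannot increase an $L^1$ norm, so $\delta_\pi(s)/s$ is nonincreasing. Thus (\ref{flat}) follows.
\end{proof}

\section{Examples}

In all three examples $d=\dim\EuScript H$ is finite. We use the fidelity $\Fid(\sigma,\rho)=\|\sigma^{1/2}\rho^{1/2}\|_1^2$. In an eigenbasis of $\rho$, with eigenvalues $\lambda_k$, the Helstrom information $H$ is the quadratic form $2\sum|\dot\rho_{kl}|^2/(\lambda_k+\lambda_l)$ on tangent vectors $\dot\rho$. The sum is over pairs with $\lambda_k+\lambda_l>0$.

\subsection{Fidelity loss in an arbitrary model}

Gill treated cases in which $1-\Fid$ happens to be exactly quadratic in some function of the state. This is no longer needed. The estimate $\widehat\rho$ below may be any state, in the model or not.

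\begin{corollary}\label{c:fid}
Let $\rho(\theta)$ be locally Lipschitz and satisfy {\rm(I)}, and let $\pi$ be any prior with a density. Then
\[
\lim_{N\to\infty}N\inf\E\bigl(1-\Fid(\widehat\rho,\rho)\bigr)~=~\E_\pi\C_{\frac14H}~<~\infty,
\]
where the infimum is over all measurements and estimators. Every sequence of procedures attaining this limit satisfies (\ref{point}).
\end{corollary}

\begin{proof}
Take $\psi=A$, a point in the real space of self-adjoint matrices. For self-adjoint $a$ put
\[
\Delta(a)=\min_{U\text{ unitary}}\|aU-A\|_2^2=\|a\|_2^2+1-2\tr(Aa^2A)^{1/2},
\]
and $l=\max\{\Delta(a),\frac14\|a-A\|_2^2\}$. This loss satisfies (Q) with $\beta=4$. For $a$ near $A$, the matrix $Aa^2A$ is positive-definite on the support of $A$, so $\Delta$ is analytic there. Second order expansion of the trace of the square root gives
\[
\Delta(A+u)=\sum_{k,l}g_{kl}|u_{kl}|^2+O(\|u\|_2^3),\qquad
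g_{kl}=\frac{(\sqrt{\lambda_k}+\sqrt{\lambda_l})^2}{2(\lambda_k+\lambda_l)},
\]
with $g_{kl}=1$ when $\lambda_k=\lambda_l=0$. As $g_{kl}\ge\frac12$, we have $l=\Delta$ near $A$, and (L) holds. From $\dot\rho_{kl}=(\sqrt{\lambda_k}+\sqrt{\lambda_l})\dot A_{kl}$ and (\ref{kernel}) we find $G_0=\frac14H$.

By Proposition~\ref{p:pilot}(a), condition (U) holds. So the optimal risk for $l$ is $O(1/N)$, and $\E_\pi\C$ is finite by Theorem~\ref{t:lower}. Theorem~\ref{t:sharp} gives (\ref{sharp}) for $l$. From an estimate $a\ne0$ form the state $\widehat\rho=a^2/\|a\|_2^2$, and use any state if $a=0$. Then $1-\Fid(\widehat\rho,\rho)\le\min_{t\ge0}\Delta(ta)\le l$. This proves the upper bound.

In the other direction, let $a=\widehat\rho^{1/2}$ for a state $\widehat\rho$. The inequality $\|\,|S|-|S'|\,\|_2\le\sqrt2\,\|S-S'\|_2$ of \citet{ay81} gives
\begin{equation}\label{ay}
\|\widehat\rho^{1/2}-\rho^{1/2}\|_2^2~\le~2\Delta(a)~=~4\bigl(1-\Fid^{1/2}\bigr).
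\end{equation}
Hence $l=\Delta\le2$ and $1-\Fid=\varphi(l)$, where $\varphi(x)=x-x^2/4$ for $x\le2$ and $\varphi(x)=1$ for $x\ge2$. The loss $\varphi(l)$ satisfies (L) with the same $\widetilde G$. Theorems~\ref{t:lower} and \ref{t:point} applied to it complete the proof.
\end{proof}

\subsection{Completely unknown state of rank $r$ in dimension $d$}

Let $\pi$ have any density on the manifold of states of rank $r$. It need not be invariant, and it may be unbounded near degenerate or lower-rank states. Order the eigenvalues as $\lambda_1\ge\dots\ge\lambda_d$. Then
\begin{equation}\label{qudit}
\lim_{N\to\infty}N\inf\E(1-\Fid)~=~\frac{r-1}4+\E_\pi\sum_{k=1}^r\sum_{l=k+1}^d\frac{\lambda_k}{\lambda_k+\lambda_l}.
\end{equation}
If the prior mixes several ranks, the right hand side is averaged over $r$ too.

By Corollary~\ref{c:fid} we only have to compute $\C_{\frac14H}$. With matrix units $E_{kl}$ in an eigenbasis, take as $X$ the observables
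\[
\frac{E_{kk}-\lambda_k\mathbf 1}{2\sqrt{\lambda_k}},\qquad
\frac{E_{kl}+E_{lk}}{2\sqrt{\lambda_k+\lambda_l}},\qquad
\frac{i(E_{kl}-E_{lk})}{2\sqrt{\lambda_k+\lambda_l}}\qquad(k\le r,\ k<l\le d).
\]
Then $(DX)^\top DX=\frac14H$. The tangent vectors are all the traceless self-adjoint matrices with vanishing kernel block. So any other centred tuple with the same $DX$ differs from $X$ only in the kernel block, and has the same $XA$. Thus $\C_{\frac14H}=\Phi(XA)$. The matrix $Z$ is block diagonal. The diagonal observables form a real block of trace $(r-1)/4$. Each pair $k<l$ gives a block with real part $\frac14\mathbf 1$ and imaginary entries $\pm\frac14(\lambda_k-\lambda_l)/(\lambda_k+\lambda_l)$, which contributes $\lambda_k/(\lambda_k+\lambda_l)$. This proves (\ref{qudit}).

For $r=1$ we recover the constant $d-1$ of \citet{hayashi98}. For $d=r=2$ we recover the value $(3+2\E_\pi|\theta|)/4$ of \citet{bagan06}, where $\theta$ is the Bloch vector, now without rotational invariance.

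\subsection{A cusp: the bound need not be sharp ($d=2$, $p=1$)}

Let $\rho(\theta)$ have Bloch vector $\frac12(\theta^2,\theta^5,0)$ for $|\theta|\le1$. Estimate $\theta$ with squared error loss, under the prior density proportional to $\theta^6(1-\theta^2)^2$. The model is analytic, injective and of full rank. The information $H$ is $\theta^2$ times a positive analytic function, and $\C=1/H$. So $\E_\pi\C$ is finite, and so is Gill's $\EuScript J(\pi)=\int((\pi/H)')^2/\pi$. Conditions (S), (L), (I) and (Q) all hold.

However $\|A(\theta)-A(-\theta)\|_2=O(|\theta|^5)$. By (\ref{tv}), there is $c>0$ such that for $|\theta|\le cN^{-1/10}$ the data under $\theta$ and $-\theta$ have total variation distance at most $\frac12$, whatever the measurement. Since $(a-\theta)^2+(a+\theta)^2\ge2\theta^2$, it follows that $R^{(N)}(\theta)+R^{(N)}(-\theta)\ge\theta^2$ for these $\theta$. Integration shows that $R_*^{(N)}(\pi)$ is at least of order $N^{-9/10}$. Thus $NR_*^{(N)}(\pi)\to\infty$, and (U) cannot be omitted from Theorem~\ref{t:sharp}.

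\section*{Appendix: semicontinuity and preliminary estimators}

\begin{proof}[Proof of Lemma~\ref{l:usc}]
Let $t_n\to0$. Choose $X^n$ within $1/n$ of the supremum defining $\Gamma_{t_n}^*(\Lambda)$, and put $Y^n=X^nA_{t_n}$. The objective is
\[
4\sum_{j,i}\Lambda_{ji}\,\Re\langle\partial_iA_{t_n},Y_j^n\rangle-\Phi(Y^n).
\]
Its supremum is nonnegative and $\Phi(Y)\ge\sum_j\|Y_j\|_2^2$, so the $Y^n$ are bounded. Pass to a subsequence which realizes the upper limit and converges weakly to some $Y$. By (\ref{kernel}), $A_t\to A$ and $\partial_iA_t\to\partial_iA$ in norm. Being convex and continuous, $\Phi$ is weakly lower semicontinuous. So the upper limit is at most
\begin{equation}\label{limobj}
4\sum_{j,i}\Lambda_{ji}\,\Re\langle\partial_iA,Y_j\rangle-\Phi(Y).
\end{equation}

Each $A_{t_n}Y_j^n$ is self-adjoint, hence so is the weak limit $AY_j$. Therefore $AY_jP^\perp=0$, that is, $Y_jP^\perp=P^\perp Y_jP^\perp$. By (\ref{kernel}) this part is orthogonal to each $\partial_iA$. Also $Z(Y)=Z(YP)+Z(YP^\perp)\ge Z(YP)$. So (\ref{limobj}) does not decrease when we replace $Y$ by $YP$, and we may assume $Y=YP$.

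Take an eigenbasis of $A$, with eigenvalues $\alpha_k$, and drop the index $j$. We have $\alpha_kY_{kl}=\alpha_l\overline{Y_{lk}}$, and $Y_{kl}=0$ when $\alpha_l=0$. Put $X_{kl}=Y_{kl}/\alpha_l$ if $\alpha_l>0$, put $X_{kl}=\overline{X_{lk}}$ if $\alpha_l=0<\alpha_k$, and put $X_{kl}=0$ otherwise. This array is Hermitian and $X_{kl}\alpha_l=Y_{kl}$. Its finite sections are observables $X^{[m]}$ with $X^{[m]}A\to Y$ in norm. Hence (\ref{limobj}) is at most $\Gamma^*(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pilot}]
(a) We use the measurement of \citet{hayashi98} on a random purification \citep{twz25,pstw25}; see also \citet{haah17}. Here is a direct description. Let $P_\lambda$ be the Schur--Weyl projections on $(\mathbb C^d)^{\otimes N}$. Let $d_\lambda$ and $f_\lambda$ be the dimensions of the corresponding irreducible representations of the unitary and the symmetric group. The positive operator $T=\sum_\lambda(f_\lambda/d_\lambda)P_\lambda$ commutes with permutations and with all tensor powers. Schur orthogonality gives, for every matrix $B$,
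\[
\int|\tr BU|^{2N}\dd U=\tr T(B^*B)^{\otimes N},
\]
where $\dd U$ is normalized Haar measure. Let $\nu$ be the uniform distribution on the matrices $S$ with $\|S\|_2=1$. Put $D_N=\binom{N+d^2-1}{N}$ and $M(\dd S)=D_NT(SS^*)^{\otimes N}\nu(\dd S)$. Taking $B=S^*A$ shows that
\[
\tr\rho^{\otimes N}M(\dd S)=\int D_N|\langle S,AU\rangle|^{2N}\dd U\;\nu(\dd S).
\]
For each $U$ the integrand is a probability density with respect to $\nu$. So the total mass of $M$ has expectation $1$ in every state $\rho^{\otimes N}$. It is permutation invariant, and these states span the permutation invariant operators. Hence it is the identity, and $M$ is a POVM.

Given $U$, the variable $1-|\langle S,AU\rangle|^2$ has the $\mathrm{Beta}(d^2-1,N+1)$ law, whose second moment is at most $d^4/N^2$. This variable is an upper bound for $1-\Fid(SS^*,\rho)$. By (\ref{ay}), the estimate $\widehat\rho=SS^*$ satisfies $N^2\,\E\|\widehat\rho^{1/2}-\rho^{1/2}\|_2^4\le16d^4$ for every $\rho$. Apply a Lipschitz extension of $\psi$ to $\widehat\rho^{1/2}$. The normalized errors then have bounded fourth moments, which gives (U).

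(b) Each point of $\Theta_0$ has a neighbourhood on which the means of $p$ suitable observables form a smooth coordinate system. Finitely many such neighbourhoods cover $\Theta_0$. The pairs of points of $\Theta_0$ not lying in a common one form a compact set, and finitely many further observables separate all these pairs. Let $X$ be the whole collection and $x(\theta)$ its vector of means. On $\Theta_0$ the map $x$ is injective with injective derivative. By compactness, $|\theta-\theta'|\le c\,|x(\theta)-x(\theta')|$ there.

Estimate each mean by a sample average on an equal share of the copies. Let $\widetilde\theta\in\Theta_0$ minimize the distance from $x(\widetilde\theta)$ to the vector of averages. The outcomes are bounded, so $N^2\E_\theta|\widetilde\theta-\theta|^4$ is bounded uniformly in $N$ and $\theta\in\Theta_0$. As $\psi$ is Lipschitz on $\Theta_0$, the estimator $\psi(\widetilde\theta)$ satisfies (U).

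Finally, $x'(\theta)$ has a left inverse $\Xi(\theta)$ which is bounded on $\Theta_0$, and $D(G_0^{1/2}\Xi X)=G_0^{1/2}$. So $\C$ is bounded on $\Theta_0$ whenever $G_0$ is.
\end{proof}

\end{document}
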